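# On the Maximal Capacity of Rayleigh-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—The coherent capacity of a Rayleigh-fading channel has a simple formula when a fixed basis diagonalizes the channel. Channels that are dispersive in both time and frequency generally have no such basis, and Durisi, Morgenshtern, and Bölcskei posed the problem of bounding their coherent capacity from above. We show that among all square proper Gaussian matrices of given average energy, with arbitrary correlation, the expected log-determinant is maximized by parallel scalar channels and by no others. For rectangular matrices, we find the best possible bound at every aspect ratio. It follows that no band-limited wide-sense stationary uncorrelated-scattering (WSSUS) Rayleigh channel has larger capacity than the flat-fading channel, whatever the scattering function and the SNR. For underspread channels, we prove a matching lower bound on coherent capacity whose relative error is small uniformly in SNR. Without the underspread assumption, the infimum of the wideband coherent spectral efficiency is exactly $\frac12\log(1+2\,\mathrm{SNR})$.

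## I. Introduction and Summary of Results

With perfect channel state information (CSI) at the receiver, a flat Rayleigh-fading channel at signal-to-noise ratio (SNR) $\rho$ has capacity
$$c(\rho)=\mathbb E\log(1+\rho|h|^2),\qquad h\sim\mathcal{CN}(0,1),$$
per unit bandwidth. The formula extends to time-invariant multipath channels, because sinusoids diagonalize all their realizations [3]. It has no such justification when the singular functions of the channel are random.

The difficulty already appears for $n\times n$ matrices. With i.i.d. entries, the capacity per dimension is close to $\log\rho-1$ for large $n$ and $\rho$ [4]. A diagonal matrix of the same energy gives about $\log\rho-0.577$. Correlation among the entries can therefore increase capacity, as observed by Özcelik and Oestges [5]. How far can it be increased?

For continuous-time channels, this question was left open by Durisi, Morgenshtern, and Bölcskei [1]. They proved a lower bound on the noncoherent capacity of underspread WSSUS channels, compared it with the additive white Gaussian noise (AWGN) capacity $W\log(1+\rho)$, and asked for an upper bound based on perfect receiver CSI. The journal version [2] also uses the AWGN benchmark. Other work treats special structures: an approximate diagonalization that neglects interference [7], products of a time-selective and a frequency-selective factor [8], or matrices whose entries are independent in fixed bases [6]. The operator representation of mutual information in [9] is general, but is not an explicit bound. We know of no earlier improvement on Jensen's inequality that holds for every correlation structure.

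In this paper, we prove the following.

1. Every $n\times n$ matrix with zero-mean jointly proper Gaussian (JPG) entries satisfies
$$\mathbb E\log\det(\mathbf I+\mathbf H\mathbf H^*)\le n\,c\big(\mathbb E\|\mathbf H\|_F^2/n\big).$$
We identify all cases of equality. For rectangular matrices, the sharp bound has a geometric random variable in place of $|h|^2$ (Theorem 3).
2. Every WSSUS Rayleigh channel of bandwidth $W$ has coherent, and hence noncoherent, capacity at most $Wc(\rho)$ (Theorem 5). This solves the problem posed in [1] with the best bound that is independent of the scattering function.
3. Suppose that at most a fraction $\epsilon$ of the scattering function lies outside a rectangle of area $\Delta$. Then the coherent capacity equals $Wc(\rho)$ up to a relative error $O(\Delta\log(1/\Delta)+\epsilon)$ and a band-edge term, at *every* SNR (Theorem 6).
4. The dependence on $\Delta$ is optimal up to the logarithm. Over all scattering functions, the wideband coherent spectral efficiency has infimum $\frac12\log(1+2\rho)$ and supremum $c(\rho)$ (Theorem 9).

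Our starting point is Gaussian integration by parts followed by Hölder's inequality. This is a standard route to the noncommutative Khintchine inequality [11], whose sharp form for even moments is due to Buchholz [10]. For a general covariance, it leaves weighted traces that cannot be compared with the log-determinant. The new step is to maximize a different functional, built from the exponential integral, over all covariances. At a maximizer, the first-order conditions evaluate exactly these weighted traces. The logarithm is a positive mixture of such functionals.

*Notation:* Boldface letters denote matrices, and $^*$ denotes the adjoint. We write $\|\cdot\|_F$ for the Frobenius or Hilbert–Schmidt norm and $\preceq$ for the semidefinite order. Logarithms are natural. The logarithmic mean
$$\Lambda(\alpha,\beta)=\int_0^1\alpha^t\beta^{1-t}\,dt=\frac{\alpha-\beta}{\log\alpha-\log\beta}$$
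is homogeneous and strictly increasing in each argument. It is smaller than $(\alpha+\beta)/2$ unless $\alpha=\beta$.

## II. System Model

### A. The Continuous-Time Input-Output Relation

For $\lambda=(\nu,\tau)$, let $(\mathbb U_\lambda x)(t)=x(t-\tau)e^{j2\pi\nu t}$. A channel is specified by a probability measure $\mu$ on the Doppler-delay plane. The density of $\mu$, if it exists, is the scattering function. We also allow atoms, which represent discrete Rayleigh-faded paths.

Given an orthonormal basis $\{e_k\}$ of $L^2(\mu)$ and i.i.d. $g_k\sim\mathcal{CN}(0,1)$, the channel operator is
$$\mathbb H=\sum_k g_k\int e_k(\lambda)\,\mathbb U_\lambda\,d\mu(\lambda).$$
The series converges in mean square on each signal, and
$$\mathbb E\big[\langle\mathbb Hx,y\rangle\overline{\langle\mathbb Hx',y'\rangle}\big]=\int\langle\mathbb U_\lambda x,y\rangle\overline{\langle\mathbb U_\lambda x',y'\rangle}\,d\mu(\lambda).\tag{1}$$
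This is the WSSUS property. In particular, $\mathbb E\|\mathbb Hx\|^2=\|x\|^2$.

Let $\mathbb B_{\mathcal I}$ be the ideal filter for a frequency band $\mathcal I$, and let $\mathbb T$ be truncation to the time interval $[0,D]$. The transmit band $\mathcal I$ and the receive band $\mathcal J$ are centered at zero and have widths $W\le W'$. The model of [1] has $W'=W$. The output is
$$y=\mathbb B_{\mathcal J}\mathbb Hx+w,$$
where $w$ is unit-variance proper AWGN. The input is independent of $(\mathbb H,w)$ and satisfies
$$x=\mathbb B_{\mathcal I}x,\qquad \|\mathbb Tx\|^2\ge(1-\eta)\|x\|^2,\qquad \mathbb E\|x\|^2\le PD.$$
The SNR is $\rho=P/W$.

**Definition 1** ([1]). The class $\mathcal H(\tau_0,\nu_0,\epsilon)$ consists of the channels with $\mu([-\nu_0,\nu_0]\times[-\tau_0,\tau_0])\ge1-\epsilon$. Its spread is $\Delta=4\tau_0\nu_0$. The class is *underspread* if $\Delta$ and $\epsilon$ are small.

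### B. Definition of Capacity

As in [1], capacity means maximal mutual information per unit time:
$$C_{\rm coh}=\lim_{\eta\to0}\limsup_{D\to\infty}\frac1D\sup I(x;y\mid\mathbb H).$$
The noncoherent capacity $C$ is defined in the same way with $I(x;y)$. Since $x$ is independent of $\mathbb H$, we have $C\le C_{\rm coh}$.

### C. Discretization of the Input-Output Relation

Fix a threshold $a\in(0,1)$. For a band $\mathcal I$, let $\Pi_{\mathcal I}$ project onto the eigenvectors of $\mathbb B_{\mathcal I}\mathbb T\mathbb B_{\mathcal I}$ with eigenvalue at least $a$. The next lemma uses Landau's trace argument [12].

**Lemma 2.** For any bounded bands $\mathcal I,\mathcal J$, as $D\to\infty$, we have $\operatorname{rank}\Pi_{\mathcal I}=|\mathcal I|D+o(D)$ and
$$\mathbb E\|(\mathbb B_{\mathcal J}-\Pi_{\mathcal J})\mathbb H\Pi_{\mathcal I}\|_F^2+\mathbb E\|\Pi_{\mathcal J}\mathbb H(\mathbb B_{\mathcal I}-\Pi_{\mathcal I})\|_F^2=o(D).\tag{2}$$
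Moreover,
$$\mathbb E\|(\mathbb I-\mathbb B_{\mathcal I})\mathbb H\Pi_{\mathcal I}\|_F^2\le\frac Da\int\min(|\nu|,|\mathcal I|)\,d\mu.\tag{3}$$

*Proof:* The kernel of $\mathbb B_{\mathcal J}\mathbb U_\lambda\mathbb B_{\mathcal I}$ has modulus $|\varphi(t-t'-\tau)|$, where $\varphi\in L^2$ is the inverse Fourier transform of the indicator of $\mathcal J\cap(\mathcal I+\nu)$. Hence
$$\|(\mathbb I-\mathbb T)\mathbb B_{\mathcal J}\mathbb U_\lambda\mathbb B_{\mathcal I}\mathbb T\|_F^2=\int|\varphi(v-\tau)|^2\min(|v|,D)\,dv=o(D).\tag{4}$$
The eigenvalues $\beta_i$ of $\mathbb B_{\mathcal I}\mathbb T\mathbb B_{\mathcal I}$ sum to $|\mathcal I|D$. Taking $\lambda=0$ and $\mathcal J=\mathcal I$ in (4) gives $\sum_i\beta_i(1-\beta_i)=o(D)$. This proves the rank estimate.

Next, by the definition of the projections,
$$a\Pi_{\mathcal I}\preceq\mathbb B_{\mathcal I}\mathbb T\mathbb B_{\mathcal I},\qquad(1-a)(\mathbb B_{\mathcal J}-\Pi_{\mathcal J})\preceq\mathbb B_{\mathcal J}(\mathbb I-\mathbb T)\mathbb B_{\mathcal J}.$$
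So (4) gives $\|(\mathbb B_{\mathcal J}-\Pi_{\mathcal J})\mathbb U_\lambda\Pi_{\mathcal I}\|_F^2=o(D)$ for each $\lambda$. This quantity is at most $|\mathcal I|D/a$. By (1) and dominated convergence, the first term of (2) is $o(D)$. The second term is treated by taking adjoints. Finally, (3) follows from $\|(\mathbb I-\mathbb B_{\mathcal I})\mathbb U_\lambda\mathbb B_{\mathcal I}\mathbb T\|_F^2=D\min(|\nu|,|\mathcal I|)$. ∎

## III. An Upper Bound on Capacity

### A. The Matrix Inequality

For $0<q<1$, let $Z_q=(1-q)N_q$, where $N_q$ is geometric with $\Pr\{N_q>i\}=q^i$ for $i=0,1,\dots$. Let $Z_1=|h|^2$, which is the limit in law of $Z_q$ as $q\to1$. All these variables have mean one. Put
$$c_q(\rho)=\mathbb E\log(1+\rho Z_q),$$
so that $c_1=c$.

**Theorem 3.** Let $\mathbf H$ be an $m\times n$ matrix with zero-mean JPG entries and arbitrary covariance. Suppose that $q=n/m\le1$ and $\mathcal E=\mathbb E\|\mathbf H\|_F^2>0$. Then
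$$\mathbb E\log\det(\mathbf I+\mathbf H\mathbf H^*)\le n\,c_q(\mathcal E/n).\tag{5}$$

(a) For $m=n$, equality holds if and only if $\mathbf H=\mathbf U\operatorname{diag}(h_1,\dots,h_n)\mathbf V^*$ almost surely, where $\mathbf U,\mathbf V$ are deterministic unitary matrices and each $h_i\sim\mathcal{CN}(0,\mathcal E/n)$. The $h_i$ may be correlated.

(b) For every rational $q<1$ and every $\rho>0$, there is a sequence of such matrices with $n/m=q$ and $\mathcal E=n\rho$ for which the ratio of the two sides of (5) tends to one.

The case $n>m$ follows by transposition. The theorem covers every input covariance $\mathbf Q$, because $\mathbf H\mathbf Q^{1/2}$ is again JPG.

### B. An Integration-by-Parts Identity

Write $\mathbf H=\sum_{k=1}^{mn}g_k\mathbf A_k$ with deterministic $\mathbf A_k$, and put
$$\mathbf X=\mathbf H^*\mathbf H,\qquad\mathbf Y=\mathbf H\mathbf H^*,\qquad\bar{\mathbf X}=\mathbb E\mathbf X=\sum_k\mathbf A_k^*\mathbf A_k,\qquad\bar{\mathbf Y}=\mathbb E\mathbf Y=\sum_k\mathbf A_k\mathbf A_k^*.$$
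Let $(x_i,\mathbf v_i)$ and $(y_l,\mathbf u_l)$ be orthonormal eigensystems of $\mathbf X$ and $\mathbf Y$. Define a finite measure $\Gamma$ on $[0,\infty)^2$ by
$$\int F\,d\Gamma=\mathbb E\sum_{k,i,l}|\mathbf u_l^*\mathbf A_k\mathbf v_i|^2F(x_i,y_l).$$
Its marginals are given by
$$\int f(x)\,d\Gamma=\operatorname{tr}\big(\bar{\mathbf X}\,\mathbb Ef(\mathbf X)\big),\qquad\int f(y)\,d\Gamma=\operatorname{tr}\big(\bar{\mathbf Y}\,\mathbb Ef(\mathbf Y)\big).\tag{6}$$

**Lemma 4.** For $s>0$,
$$\mathbb E\operatorname{tr}(\mathbf I-e^{-s\mathbf X})=s\int\Lambda(e^{-sx},e^{-sy})\,d\Gamma.\tag{7}$$

*Proof:* Let $\psi(x)=(1-e^{-sx})/x$, an entire function. Then
$$\operatorname{tr}(\mathbf I-e^{-s\mathbf X})=\sum_k\bar g_k\operatorname{tr}\big(\mathbf A_k^*\mathbf H\psi(\mathbf X)\big).$$
We use the Gaussian identity $\mathbb E[\bar g_kF]=\mathbb E[\partial F/\partial g_k]$, with the Wirtinger derivative. Since $\partial\mathbf H^*/\partial g_k=0$,
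$$\frac{\partial}{\partial g_k}(\mathbf H\mathbf X^p)=\sum_{r=0}^p\mathbf Y^r\mathbf A_k\mathbf X^{p-r}.$$
Summing the power series of $\psi$ gives
$$\mathbf u_l^*\frac{\partial(\mathbf H\psi(\mathbf X))}{\partial g_k}\mathbf v_i=\frac{e^{-sy_l}-e^{-sx_i}}{x_i-y_l}\,\mathbf u_l^*\mathbf A_k\mathbf v_i.$$
The quotient, extended by continuity, equals $s\Lambda(e^{-sx_i},e^{-sy_l})$. Both $\mathbf H\psi(\mathbf X)$ and this derivative are bounded, which justifies the integration by parts. ∎

### C. Proof of the Matrix Inequality

*Step 1: An auxiliary maximization.* Let $\operatorname{Ein}(x)=\int_0^x(1-e^{-t})\,dt/t$. For fixed $m$ and $n$, define
$$V(\mathcal E)=\max\big\{\mathbb E\operatorname{tr}\operatorname{Ein}(\mathbf X):\ \mathbf H\text{ zero-mean JPG},\ \mathbb E\|\mathbf H\|_F^2=\mathcal E\big\}.$$
The maximum exists because $(\mathbf A_k)$ ranges over a sphere. By scaling, $V(\mathcal E)$ is the maximum, over unit-energy $\mathbf H$, of
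$$\int_0^{\mathcal E}s^{-1}\,\mathbb E\operatorname{tr}(\mathbf I-e^{-s\mathbf X})\,ds.$$
The integrand lies in $[0,1]$. Thus $V$ is Lipschitz and $V(0)=0$.

*Step 2: First-order conditions.* Fix $\mathcal E>0$ at which $V$ is differentiable, and let $\mathbf H$ be a maximizer. For Hermitian $\mathbf M$, the matrix $\mathbf He^{t\mathbf M/2}$ is JPG with energy $\operatorname{tr}(e^{t\mathbf M}\bar{\mathbf X})$. Hence
$$\mathbb E\operatorname{tr}\operatorname{Ein}(\mathbf He^{t\mathbf M}\mathbf H^*)\le V\big(\operatorname{tr}(e^{t\mathbf M}\bar{\mathbf X})\big),$$
with equality at $t=0$. The derivatives at $t=0$ must therefore agree. Since $\mathbf H^*\operatorname{Ein}'(\mathbf Y)\mathbf H=\mathbf I-e^{-\mathbf X}$, this says
$$\operatorname{tr}\big(\mathbf M\,\mathbb E[\mathbf I-e^{-\mathbf X}]\big)=V'(\mathcal E)\operatorname{tr}(\mathbf M\bar{\mathbf X}).$$
The same argument applies to $e^{t\mathbf M/2}\mathbf H$. As $\mathbf M$ is arbitrary,
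$$\mathbb Ee^{-\mathbf X}=\mathbf I-V'(\mathcal E)\bar{\mathbf X},\qquad\mathbb Ee^{-\mathbf Y}=\mathbf I-V'(\mathcal E)\bar{\mathbf Y}.\tag{8}$$
Taking traces gives
$$u:=\mathcal EV'(\mathcal E)=\mathbb E\operatorname{tr}(\mathbf I-e^{-\mathbf X})\in(0,n).$$

*Step 3: A bound on $V'$.* We have $\operatorname{tr}\bar{\mathbf X}^2\ge\mathcal E^2/n$ and $\operatorname{tr}\bar{\mathbf Y}^2\ge\mathcal E^2/m$. So (6) and (8) yield
$$\alpha:=\int e^{-x}d\Gamma=\mathcal E-\frac u{\mathcal E}\operatorname{tr}\bar{\mathbf X}^2\le\mathcal E\Big(1-\frac un\Big),\qquad\beta:=\int e^{-y}d\Gamma\le\mathcal E\Big(1-\frac um\Big).$$
Hölder's inequality gives $\int e^{-tx-(1-t)y}d\Gamma\le\alpha^t\beta^{1-t}$. Integrating over $t\in[0,1]$ and using (7) with $s=1$, we obtain
$$u\le\Lambda(\alpha,\beta)\le\mathcal E\,\Lambda\Big(1-\frac un,\,1-\frac um\Big).\tag{9}$$

If $m=n$, then (9) says $u/n\le\mathcal E/(n+\mathcal E)$.

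If $m>n$, put $d=\mathcal E(1/n-1/m)$. Then (9) says $\log\frac{1-u/m}{1-u/n}\le d$, that is, $u/n\le(e^d-1)/(e^d-q)$.

Here $d=(1-q)\mathcal E/n$ and $\mathbb Ee^{-dN_q}=(1-q)/(e^d-q)$. So in both cases
$$\mathcal EV'(\mathcal E)\le n\,\mathbb E\big[1-e^{-\mathcal EZ_q/n}\big].$$
This holds for almost every $\mathcal E$. Dividing by $\mathcal E$ and integrating gives
$$V(\mathcal E)\le n\,\mathbb E\operatorname{Ein}(\mathcal EZ_q/n).\tag{10}$$

*Step 4: Passage to the logarithm.* Differentiation in $x$ verifies that
$$\log(1+x)=\int_0^\infty\operatorname{Ein}(sx)\,e^{-s}\,ds.$$
For an arbitrary $\mathbf H$, apply (10) to $\sqrt s\,\mathbf H$ and integrate against $e^{-s}$. This proves (5). ∎

### D. The Extremal Channels

*Proof of (a):* The stated matrices attain equality in both (5) and (10). In particular, $V$ is smooth when $m=n$.

Conversely, suppose that $\mathbf H$ attains equality in (5). By Step 4 and continuity in $s$, it is a maximizer in Step 1. Steps 2 and 3 then apply, and (9) holds with equality throughout. This forces $\bar{\mathbf X}=(\mathcal E/n)\mathbf I$ and $u=\alpha=\beta$.

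By (7), the logarithmic and arithmetic means of $e^{-x}$ and $e^{-y}$ now have the same $\Gamma$-integral. Hence $x=y$ holds $\Gamma$-almost everywhere, and
$$\sum_k\mathbb E\|\mathbf A_k\mathbf X-\mathbf Y\mathbf A_k\|_F^2=\int(x-y)^2d\Gamma=0.$$
Comparing coefficients of the resulting polynomial identities in $g,\bar g$ gives
$$\mathbf A_a\mathbf A_b^*\mathbf A_c=\mathbf A_c\mathbf A_b^*\mathbf A_a\qquad\text{for all }a,b,c.$$
This relation and its adjoint show that the matrices $\mathbf T_{ab}=\mathbf A_a^*\mathbf A_b$ satisfy
$$\mathbf T_{ab}\mathbf T_{cd}=\mathbf T_{ad}\mathbf T_{cb}=\mathbf T_{cd}\mathbf T_{ab}.$$
They form a commuting family closed under adjoints, so they have a common orthonormal eigenbasis $\{\mathbf v_i\}$, which is deterministic.

The relation $\mathbf T_{ab}\mathbf T_{ba}=\mathbf T_{aa}\mathbf T_{bb}$ is the equality case of Cauchy–Schwarz for $\mathbf A_a\mathbf v_i$ and $\mathbf A_b\mathbf v_i$. Thus all $\mathbf A_k\mathbf v_i$ are multiples of one unit vector $\mathbf u_i$, and they are not all zero because $\bar{\mathbf X}\succ0$. The $\mathbf u_i$ are orthogonal because $\mathbf v_l^*\mathbf T_{ab}\mathbf v_i=0$ for $l\ne i$. Therefore $\mathbf H=\sum_ih_i\mathbf u_i\mathbf v_i^*$, with $\mathbb E|h_i|^2=\mathcal E/n$. ∎

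*Proof of (b):* Give the polynomials in $z_1,\dots,z_N$ the inner product in which the monomials $z^\alpha/\sqrt{\alpha!}$ are orthonormal. This is the Fock inner product, and it is invariant under unitary changes of variables.

Let $\mathbf H$ be multiplication by $\sum_kg_kz_k$, from homogeneous polynomials of degree $r$ to those of degree $r+1$. Then $n/m=(r+1)/(r+N)$, and we may let $r,N\to\infty$ with this ratio equal to $q$.

By invariance, $\mathbf H$ has the singular values of multiplication by $\|g\|z_1$. Their squares are $\|g\|^2(1+\alpha_1)$, where $|\alpha|=r$. The fraction of multi-indices with $\alpha_1\ge i$ is
$$\prod_{l=0}^{i-1}\frac{r-l}{r+N-1-l}\longrightarrow q^i.$$
The mean of $1+\alpha_1$ is $1+r/N\to1/(1-q)$, and $\|g\|^2/N\to1$ in probability. After scaling to energy $n\rho$, a uniformly chosen eigenvalue of $\mathbf X$ thus converges in law to $\rho Z_q$. Fatou's lemma and (5) finish the proof. ∎

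### E. The Capacity Upper Bound

**Theorem 5.** For every $\mu$, every $\rho>0$, and all $W\le W'$,
$$C\le C_{\rm coh}\le W\,c_{W/W'}(\rho).$$
In particular, for $W'=W$,
$$C\le C_{\rm coh}\le W\,\mathbb E\log(1+\rho|h|^2).$$

*Proof:* Take the threshold $a=1/2$. Split the input as $x=x_1+x_2$ with $x_1=\Pi_{\mathcal I}x$. Then
$$\|x_2\|^2\le2\|(\mathbb I-\mathbb T)x\|^2\le2\eta\|x\|^2.$$
The noiseless output is $r=\mathbf Gx_1+\mathbb Kx_1+r_3$, where
$$\mathbf G=\Pi_{\mathcal J}\mathbb H\Pi_{\mathcal I},\qquad\mathbb K=(\mathbb B_{\mathcal J}-\Pi_{\mathcal J})\mathbb H\Pi_{\mathcal I},\qquad r_3=\mathbb B_{\mathcal J}\mathbb Hx_2.$$
Put $\mathbf Q=\mathbb E[x_1x_1^*]$ and $b=4/\sqrt\eta$. Then $\operatorname{tr}\mathbf Q\le PD$ and
$$\Sigma:=\mathbb E[rr^*\mid\mathbb H]\preceq(1+\sqrt\eta)\,\mathbf G\mathbf Q\mathbf G^*+b\,\mathbb K\mathbf Q\mathbb K^*+b\,\mathbb E[r_3r_3^*\mid\mathbb H].$$

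The Gaussian maximum-entropy bound, applied to finite-dimensional projections of $y$, gives $I(x;y\mid\mathbb H)\le\mathbb E\log\det(\mathbb I+\Sigma)$. The function $\log\det(\mathbb I+\cdot)$ is monotone and subadditive on positive trace-class operators, so we may treat the three terms separately.

For the second term, $\log(1+t)\le\sqrt t$ gives
$$\log\det(\mathbb I+b\,\mathbb K\mathbf Q\mathbb K^*)\le\sqrt{b\operatorname{tr}\mathbf Q}\;\|\mathbb K\|_F.$$
By (2), the expectation is $o(D)$, uniformly in the input. For the third term, $\log(1+t)\le t$ gives at most $2b\eta PD$. Hence
$$I(x;y\mid\mathbb H)\le\mathbb E\log\det\big(\mathbf I+(1+\sqrt\eta)\mathbf G\mathbf Q\mathbf G^*\big)+8\sqrt\eta\,PD+o(D).\tag{11}$$

The matrix $\mathbf G\mathbf Q^{1/2}$ is zero-mean JPG with energy at most $PD$. Its dimensions are $m\sim W'D$ and $n\sim WD$, with $m=n$ when $W'=W$. Apply Theorem 3, then let $D\to\infty$ and $\eta\to0$. ∎

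*Remarks:* For $W'=W$, the flat-fading channel attains the bound. The bound is $83\%$ of the AWGN capacity at $\rho=6$ dB, and it lies $2.5$ dB below the AWGN capacity at high SNR. Much of the $25\%$ margin used in [1] is therefore due to the benchmark.

For a fixed pulse set with grid product $TF$, the noncoherent lower bound of [1] tends to $(W/TF)\,c(TF\rho)$ as $\tau_0,\nu_0,\epsilon\to0$. The construction there allows $TF$ arbitrarily close to one. So $Wc(\rho)$ is also the supremum of the *noncoherent* capacity over all scattering functions.

## IV. A Matching Lower Bound for Underspread Channels

**Theorem 6.** Consider a channel in $\mathcal H(\tau_0,\nu_0,\epsilon)$ with $0<\Delta\le1/24$, $\epsilon<1$, and $W>2\nu_0$. Put $\delta=4\Delta\log\frac1{4\Delta}$. Then, for every $\rho>0$,
$$C_{\rm coh}\ge\frac{W-2\nu_0}{1+\delta}\,c\big((1+\delta)(1-\epsilon)\rho\big)\ge\frac{(1-2\nu_0/W)(1-\epsilon)}{1+\delta}\,Wc(\rho).\tag{12}$$

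For example, let $W'=W$ and suppose that $\Delta$, $\epsilon$, and $2\nu_0/W$ are at most $10^{-4}$. Then $C_{\rm coh}$ lies between $99.6\%$ and $100\%$ of $Wc(\rho)$ at all SNR values, whether or not the scattering function is compactly supported.

### A. The Wideband Eigenvalue Distribution

Let $[\lambda,\lambda']=\nu\tau'-\nu'\tau$. From $\mathbb U_\lambda\mathbb U_{\lambda'}=e^{j2\pi[\lambda,\lambda']}\mathbb U_{\lambda'}\mathbb U_\lambda$, we obtain
$$\mathbb U_{\lambda_1}\mathbb U_{\lambda_2}^*\mathbb U_{\lambda_3}=\chi(\lambda_1,\lambda_2,\lambda_3)\,\mathbb U_{\lambda_3}\mathbb U_{\lambda_2}^*\mathbb U_{\lambda_1},\tag{13}$$
where $\chi=e^{-j2\pi\omega}$ and $\omega=[\lambda_1,\lambda_2]+[\lambda_2,\lambda_3]+[\lambda_3,\lambda_1]$. Define
$$\kappa_\mu^2=\int|1-\chi|^2\,d\mu^{\otimes3}.$$

Consider a sequence of finite-rank projections $\Pi$, with the sequence index suppressed. Let $n=\operatorname{rank}\Pi$ and $\mathbf G=\Pi\mathbb H\Pi$. We call the sequence *lossless* if $\mathbb E\|\mathbf G\|_F^2/n\to1$. By Lemma 2, the projections $\Pi_{\mathcal I}$ form a lossless sequence if $W\to\infty$ and $D$ grows fast enough. In this section, $\mathbf X,\mathbf Y,\mathbf A_k,\Gamma$ refer to $\mathbf G$.

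**Lemma 7.** There is a random variable $\xi\ge0$, whose law depends only on $\mu$, with the following property. Take any lossless sequence, any continuous $f$ of polynomial growth, and any deterministic $\mathbf M\succeq0$ with bounded operator norm and $\operatorname{tr}\mathbf M/n\to1$. Then
$$\frac1n\mathbb E\operatorname{tr}\big(\mathbf Mf(\mathbf X)\big)\to\mathbb Ef(\xi),$$
and the same holds for $\mathbf Y$. Moreover,
$$\mathbb E\xi=1,\qquad\mathbb E\xi^2=2,\qquad\mathbb E\xi^3=6-\kappa_\mu^2/2.$$

*Proof:* By Wick's formula and (1), $\mathbb E\mathbf X^p$ is a sum, over permutations $\sigma$ of $\{1,\dots,p\}$, of integrals of products of the matrices $\Pi\mathbb U_{\lambda_i}\Pi$ and their adjoints.

Remove the interior projections one at a time. Each removal changes the product, in Frobenius norm, by at most $\|(\mathbb I-\Pi)\mathbb U_{\lambda_i}\Pi\|_F$. Indeed, the square of this quantity is $n-\|\Pi\mathbb U_{\lambda_i}\Pi\|_F^2$, which is unchanged when $\mathbb U_{\lambda_i}$ is replaced by its adjoint. The $\mu$-integral of this square is $o(n)$. By Cauchy–Schwarz, the effect on the trace against $\mathbf M$ is $o(n)$.

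The limiting $p$th moment is therefore
$$\sum_\sigma\int\mathbb U_{\lambda_{\sigma(1)}}^*\mathbb U_{\lambda_1}\cdots\mathbb U_{\lambda_{\sigma(p)}}^*\mathbb U_{\lambda_p}\,d\mu^{\otimes p}.\tag{14}$$
Each integrand is a unimodular multiple of the identity, and we identify it with that scalar. The limiting moments are at most $p!$, so they determine a law, and the method of moments applies. The argument for $\mathbf Y$ is the same, and the limit agrees because $\mathbf X$ and $\mathbf Y$ have the same eigenvalues.

For $p\le3$, all products in (14) cancel to the identity except $\mathbb U_{\lambda_2}^*\mathbb U_{\lambda_1}\mathbb U_{\lambda_3}^*\mathbb U_{\lambda_2}\mathbb U_{\lambda_1}^*\mathbb U_{\lambda_3}$. By (13), this one equals $\chi(\lambda_1,\lambda_3,\lambda_2)$, whose integral is $1-\kappa_\mu^2/2$. ∎

Moment formulas of this type, in which crossings carry commutation factors, are familiar from noncommutative probability [13].

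Put $S_\mu(\rho)=\mathbb E\log(1+\rho\xi)$ and $\ell(s)=\mathbb Ee^{-s\xi}$. Then
$$S_\mu(\rho)=\int_0^\infty\frac{1-\ell(s)}s\,e^{-s/\rho}\,ds,\qquad c(\rho)=\int_0^\infty\frac{e^{-s/\rho}}{1+s}\,ds.\tag{15}$$

### B. The Cost of Noncommutativity

**Lemma 8.** For every $\mu$, we have $\ell(s)\ge1/(1+s)$. If $0<\kappa\le1/6$, $\kappa_\mu\le\kappa$, and $\delta=\kappa\log(1/\kappa)$, then
$$S_\mu(\rho)\ge\frac{c((1+\delta)\rho)}{1+\delta}.$$

*Proof:* Fix $s$ and a lossless sequence. Write $\ell=\ell(s)$, $\Lambda=\Lambda(e^{-sx},e^{-sy})$, and $A=(e^{-sx}+e^{-sy})/2$. The matrices $\bar{\mathbf X},\bar{\mathbf Y}\preceq\mathbf I$ are admissible weights in Lemma 7. So (6) and (7) give
$$\frac1n\int A\,d\Gamma\to\ell,\qquad\frac1n\int\Lambda\,d\Gamma\to\frac{1-\ell}s.$$
The first claim follows from $\Lambda\le A$.

For the second claim, put $z=s(y-x)/2$, so that $\Lambda=A\tanh(z)/z$. We have $z\coth z-z\tanh z=2z/\sinh2z\le1$. Hence
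$$\frac{A^2}\Lambda\le A+\frac s4(y-x)(e^{-sx}-e^{-sy}).$$
By Cauchy–Schwarz,
$$\ell^2\le\frac{1-\ell}s\Big(\ell+\frac s4\limsup\frac1n\int(y-x)(e^{-sx}-e^{-sy})\,d\Gamma\Big).\tag{16}$$

To bound the last integral, define the Hermitian matrix $\mathbf R=\sum_k\mathbf A_k^*\mathbf Y\mathbf A_k-\mathbf X$. Since $\operatorname{tr}(\mathbf I-\bar{\mathbf X})=o(n)$ and $xe^{-sx}$ is bounded,
$$\int(y-x)e^{-sx}d\Gamma=\mathbb E\operatorname{tr}(\mathbf Re^{-s\mathbf X})+o(n).\tag{17}$$

We compute the limiting moments of $\mathbf R$ as in Lemma 7. By (1), the sum over $k$ in $\mathbf R$ is the $\mu$-integral of $\Pi\mathbb U_\lambda^*\mathbf Y\mathbb U_\lambda\Pi$. In the Wick term indexed by $\sigma$, after removal of the projections, the $i$th factor $\mathbf R$ therefore becomes
$$\int\mathbb U_\lambda^*\mathbb U_{\lambda_i}\mathbb U_{\lambda_{\sigma(i)}}^*\mathbb U_\lambda\,d\mu(\lambda)-\mathbb U_{\lambda_{\sigma(i)}}^*\mathbb U_{\lambda_i}=K(\lambda_i,\lambda_{\sigma(i)})\,\mathbb U_{\lambda_{\sigma(i)}}^*\mathbb U_{\lambda_i}.$$
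Here we used (13) and put
$$K(\lambda_1,\lambda_2)=\int\big(\chi(\lambda_1,\lambda_2,\lambda)-1\big)\,d\mu(\lambda).$$

The kernel $K$ vanishes on the diagonal, and its $L^2(\mu\otimes\mu)$ norm is at most $\kappa$. Thus permutations with a fixed point contribute zero. A cycle of length $r\ge2$ contributes at most $\kappa^r$, by the Hilbert–Schmidt bound on the trace of the $r$th power of the kernel $|K|$.

The limiting $p$th moment of $\mathbf R$ is consequently at most $d_p\kappa^p$ in modulus, where $d_p$ is the number of derangements. These moments determine the law of a real random variable $\zeta$. Since $\sum_pd_pt^p/p!=e^{-t}/(1-t)$,
$$\mathbb Ee^{\zeta/(2\kappa)}\le2e^{-1/2}.$$

Set $b=\kappa(2\log(2/\ell)-3)$. The inequality $t_+\le2\kappa e^{t/(2\kappa)-1}$ gives $\mathbb E(\zeta-b)_+\le2\kappa\ell$. Because $0\preceq e^{-s\mathbf X}\preceq\mathbf I$,
$$\operatorname{tr}(\mathbf Re^{-s\mathbf X})\le b\operatorname{tr}e^{-s\mathbf X}+\operatorname{tr}(\mathbf R-b\mathbf I)_+.$$
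With $c_0=2/\sqrt e$, (17) now yields
$$\limsup\frac1n\int(y-x)e^{-sx}d\Gamma\le b\ell+2\kappa\ell=2\kappa\ell\log(c_0/\ell).$$
The same argument with $\mathbf G^*$ in place of $\mathbf G$, which replaces $\chi$ by $\bar\chi$, gives the same bound for $(x-y)e^{-sy}$. Substituting both bounds into (16), we obtain
$$\frac\ell{1-\ell}\le\frac1s+\kappa\log\frac{c_0}\ell.$$

If $\ell\ge c_0\kappa$, the last term is at most $\delta$. If $\ell<c_0\kappa$, then $\ell/(1-\ell)\le1.53\kappa\le\delta$, because $\kappa\le1/6$. In either case $\ell/(1-\ell)\le1/s+\delta$, which is equivalent to
$$\frac{1-\ell(s)}s\ge\frac1{1+(1+\delta)s}.$$
Insert this in (15). ∎

### C. Proof of the Lower Bound

Write $\Phi_\rho(\mathbb M)=\mathbb E\log\det(\mathbb I+\rho\,\mathbb M\mathbb M^*)$. Let $\mu_0$ be $\mu$ conditioned on the rectangle of Definition 1, and let $\mathbb H_0$ be the corresponding channel. Let $\mathcal K$ be the centered band of width $W_0=W-2\nu_0$, and use the threshold $a=1-\eta$.

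Transmit white Gaussian symbols of variance $\rho_D=PD/\operatorname{rank}\Pi_{\mathcal I}\to\rho$ on the range of $\Pi_{\mathcal I}$. This input is admissible. Projecting the output with $\Pi_{\mathcal K}$ gives
$$I(x;y\mid\mathbb H)\ge\Phi_{\rho_D}(\Pi_{\mathcal K}\mathbb H\Pi_{\mathcal I}).$$

*Step 1: Removing the leakage.* In law, $\mathbb H=\sqrt{1-\epsilon'}\,\mathbb H_0+\mathbb H_1$, where $\epsilon'\le\epsilon$ and $\mathbb H_1$ is independent of $\mathbb H_0$ and circularly symmetric.

For fixed matrices $\mathbf M,\mathbf N$, the Cauchy–Binet formula writes $\det(\mathbf I+(\mathbf M+z\mathbf N)(\mathbf M+z\mathbf N)^*)$ as a sum of squared moduli of polynomials in $z$. Its logarithm is therefore subharmonic, and its average over $|z|=1$ is at least its value at $z=0$.

Thus, for $\rho'<(1-\epsilon)\rho$ and large $D$,
$$I(x;y\mid\mathbb H)\ge\Phi_{\rho'}(\Pi_{\mathcal K}\mathbb H_0\Pi_{\mathcal I})\ge\Phi_{\rho'}(\Pi_{\mathcal K}\mathbb H_0)-o(D).\tag{18}$$
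The last step uses $\Pi_{\mathcal K}\mathbb H_0=\Pi_{\mathcal K}\mathbb H_0\mathbb B_{\mathcal I}$ and (2).

*Step 2: Comparison with a wide band.* Take $L$ adjacent translates $\mathcal K_i$ of $\mathcal K$, and let $\Pi=\sum_i\Pi_{\mathcal K_i}$. By (1), conjugation by a frequency shift preserves the law of $\mathbb H_0$. Fischer's determinant inequality therefore gives
$$\Phi_{\rho'}(\Pi\mathbb H_0\Pi)\le\Phi_{\rho'}(\Pi\mathbb H_0)\le L\,\Phi_{\rho'}(\Pi_{\mathcal K}\mathbb H_0).$$
Only a bounded number of the $L$ bands can send energy outside their union. By (2), the relative energy loss of $\Pi\mathbb H_0\Pi$ is $O(1/L)+o(1)$ as $D\to\infty$. Let $L\to\infty$ with $D$ growing fast enough. The sequence is then lossless, so Lemma 7 and (18) give
$$C_{\rm coh}\ge W_0\,S_{\mu_0}(\rho').$$

*Step 3: Bounding $\kappa_{\mu_0}$.* The quantity $\omega$ in (13) is the determinant of the $3\times3$ matrix with rows $(1,\nu_i,\tau_i)$. For i.i.d. rows, expanding the determinant gives $\mathbb E\omega^2=6\det\operatorname{Cov}(\nu,\tau)$. Hence
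$$\kappa_{\mu_0}^2\le4\pi^2\,\mathbb E\omega^2\le24\pi^2\nu_0^2\tau_0^2\le(4\Delta)^2.$$
Apply Lemma 8 with $\kappa=4\Delta$, and let $\rho'\uparrow(1-\epsilon)\rho$. This proves the first inequality of (12). The second follows because $c$ is increasing and concave with $c(0)=0$. ∎

## V. Sensitivity to the Scattering Function

We finally show that the underspread assumption is needed in Theorem 6, and that its loss term has nearly the right order.

**Theorem 9.** Let $W'=W$.

(a) For fixed $\rho$, $\lim_{W\to\infty}C_{\rm coh}/W=S_\mu(\rho)$.

(b) For all $\mu$ and all $\rho>0$,
$$\tfrac12\log(1+2\rho)\le S_\mu(\rho)\le c(\rho).$$
These bounds are the infimum and the supremum over all scattering functions. The upper bound is attained if and only if $\kappa_\mu=0$, which never happens when $\mu$ has a density.

(c) For $\Delta=1/N$, there is a three-path channel in $\mathcal H(\tau_0,\nu_0,0)$ such that, at $\rho=10^N$ and as $N\to\infty$,
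$$c(\rho)-S_\mu(\rho)\ge\log(9/8)-o(1).$$
Its relative loss is thus at least $\Delta/20$ for large $N$.

*Proof of (a):* Let $W\to\infty$, with $\eta\to0$ and $D\to\infty$ fast enough that $\Pi_{\mathcal I}$ is lossless. A white Gaussian input and Lemma 7 give the lower bound.

By (11), the upper bound reduces to showing that
$$\limsup\frac1n\,\mathbb E\log\det(\mathbf I+\mathbf G\mathbf Q\mathbf G^*)\le S_\mu(\rho)\qquad\text{whenever }\operatorname{tr}\mathbf Q/n\le\rho+o(1).$$
Split $\mathbf Q=\mathbf Q_1+\mathbf Q_2$ into its spectral parts with eigenvalues at most $B$ and above $B$. By subadditivity, Jensen's inequality, and $\bar{\mathbf X}\preceq\mathbf I$, the part $\mathbf Q_2$ contributes at most
$$\log\det(\mathbf I+\mathbf Q_2)\le\frac{\log(1+B)}B\operatorname{tr}\mathbf Q.$$
Add a nonnegative multiple of $\mathbf I$ to $\mathbf Q_1$ so that $\operatorname{tr}\mathbf Q_1/n\to\rho$. By concavity,
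$$\log\det(\mathbf I+\mathbf G\mathbf Q_1\mathbf G^*)\le\log\det(\mathbf I+\rho\mathbf X)+\operatorname{tr}\big((\mathbf Q_1-\rho\mathbf I)\,\mathbf X(\mathbf I+\rho\mathbf X)^{-1}\big).$$
The last term has expectation $o(n)$ by Lemma 7. Now let $B\to\infty$.

*Proof of (b):* The upper bound follows from Lemma 8 and (15). Equality forces $\ell(s)=1/(1+s)$ for all $s$, hence $\mathbb E\xi^3=6$ and $\kappa_\mu=0$. Conversely, Lemma 8 shows that the bound is attained when $\kappa_\mu=0$ and approached as $\kappa_\mu\to0$. If $\mu$ has a density, then $\omega$ is almost surely not an integer, so $\kappa_\mu>0$.

For the lower bound, let $p$ be the quadratic that matches $f(x)=\log(1+\rho x)$ at $0$ and matches $f$ and $f'$ at $2$. Since $0\le f'''\le2\rho^3$ on $[0,\infty)$, the interpolation remainder satisfies
$$0\le f(x)-p(x)\le\frac{\rho^3}3\,x(x-2)^2.$$
The first two moments of $\xi$ are those of the uniform law on $\{0,2\}$. Thus $\mathbb Ep(\xi)=f(2)/2$, and Lemma 7 gives
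$$0\le S_\mu(\rho)-\tfrac12\log(1+2\rho)\le\frac{\rho^3}6\,(4-\kappa_\mu^2).$$

It remains to make $\kappa_\mu^2$ close to $4$. Choose algebraically independent reals $\nu_1,\tau_1,\dots,\nu_N,\tau_N$, and let $\mu$ be uniform on the points $\lambda_i=(\nu_i,t\tau_i)$. The numbers $\nu_i\tau_l-\nu_l\tau_i$, $i<l$, are linearly independent over $\mathbb Q$. By Kronecker's approximation theorem, some real $t$ brings all $[\lambda_i,\lambda_l]$, $i\ne l$, arbitrarily close to $1/2$ modulo one.

Then $\chi$ is close to $-1$ on all triples of distinct points, so $\kappa_\mu^2$ is close to $4(1-1/N)(1-2/N)$. Replacing the atoms by narrow densities changes $\kappa_\mu$ arbitrarily little. Let $N\to\infty$.

*Proof of (c):* Let $\mu$ be uniform on the corners $(-\nu_0,-\tau_0)$, $(\nu_0,-\tau_0)$, and $(-\nu_0,\tau_0)$. The moments (14) are unchanged by a translation of $\mu$, and they depend only on the commutation relations. Hence $\xi$ has the law of a uniformly chosen eigenvalue of $\mathbf X=\mathbf F^*\mathbf F$, where
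$$\mathbf F=(g_0\mathbf I+g_1\boldsymbol\Omega+g_2\mathbf S)/\sqrt3.$$
Here $\boldsymbol\Omega=\operatorname{diag}(e^{j2\pi k/N})_{k=0}^{N-1}$ and $\mathbf S$ is the $N\times N$ cyclic shift. Determinants of such two-term shift operators are studied in [14]. In our case, direct expansion gives
$$\det(\sqrt3\,\mathbf F)=g_0^N\pm g_1^N\pm g_2^N.$$

With $b=\max_i|g_i|^2/3$, we have $\det\mathbf X\le9b^N$ and $\|\mathbf X\|\le9b$. Put $t=10^{-N}$ and $t_N=N9^{N-1}t$, so that $t\le t_N\to0$. Then
$$\det(t\mathbf I+\mathbf X)\le9b^N+Nt(t+9b)^{N-1}\le9(t_N+b)^N.$$
Therefore $S_\mu(\rho)\le\log\rho+\mathbb E\log b+o(1)$ at $\rho=10^N$.

The maximum of three unit exponentials has density $3e^{-x}-6e^{-2x}+3e^{-3x}$. This gives $\mathbb E\log b=\mathbb E\log|h|^2+\log(8/9)$. Since $c(\rho)\ge\log\rho+\mathbb E\log|h|^2$, the stated gap follows. The relative loss is at least $(\log(9/8)/\log10-o(1))\Delta$, and the constant exceeds $1/20$. ∎

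Part (c) shows that arbitrarily small dispersion can cost $0.5$ dB at sufficiently high SNR. The multiplicative error in Theorem 6 therefore cannot be replaced by an additive error that vanishes uniformly in SNR.

Two questions remain open. We do not know whether the factor $\log(1/\Delta)$ in Theorem 6 can be removed. Nor do we know the exact maximum in Theorem 3 for general fixed dimensions $m\ne n$.
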